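\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Lower bounds of modular invariants of families of curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} Let $f$ be a non-isotrivial family of curves of genus $g$. Assuming $\delta(f)\neq0$, Liu and Tan gave lower bounds of order $g^{-2}$ for the modular invariants $\lambda(f)$ and $\kappa(f)$. We raise the order to $g^{-1}$, with explicit constants. For $\delta(f)=0$, where the previous general bound was exponentially small, we prove a bound of order $g^{-4}$. Thus $\lambda(f)$ and $\kappa(f)$ have polynomial lower bounds for every non-isotrivial family. We also gain a factor of order $g$ in the uniform bound for the effective Bogomolov conjecture over function fields.

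\medskip
\noindent{\bf Keywords} modular invariants, lower bounds, reduction graphs, Weierstrass points

\medskip
\noindent{\bf MSC(2020)} 14D06, 14H10, 14H55, 14G40

\section{Introduction}

\subsection{Modular invariants}

All varieties are complex. Let $f:S\to C$ be a fibration of genus $g\geq2$ from a smooth projective surface onto a smooth projective curve. Its \emph{modular invariants} $\lambda(f)$, $\delta(f)$ and $\kappa(f)=12\lambda(f)-\delta(f)$ are the degrees of the Hodge class, the boundary class and the class $\kappa$ under the moduli map $C\to\overline{M}_g$. They are nonnegative rational numbers, and $\lambda(f)$ and $\kappa(f)$ are positive exactly when $f$ is non-isotrivial. The number $\lambda(f)$ is the stable Faltings height of the generic fiber, and $\kappa(f)$ is the volume of the foliation defined by $f$.

For non-isotrivial fibrations of genus two, Liu and Tan \cite{LT22} proved the sharp bounds $\lambda(f)\geq\frac1{60}$ and $\kappa(f)\geq\frac1{15}$. For $g\geq4$ and $\delta(f)\neq0$ they obtained \cite[Theorem 1.7]{LT22}
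\begin{equation}\label{old}
\lambda(f)\geq\frac1{16g(2g+1)},\qquad \kappa(f)\geq\frac{g-1}{4g^2(2g+1)}.
\end{equation}
Two further cases have been settled since. Liu and Wang \cite{LW} found the sharp bounds $\lambda(f)\geq\frac1{60}$ and $\kappa(f)\geq\frac3{20}$ in genus three. L\"u and Zhang \cite{LZ} proved $\kappa(f)\geq\frac1{15}$ for non-isotrivial hyperelliptic fibrations, improving a hyperelliptic bound of order $g^{-1}$ from X.-L. Liu's thesis. For arbitrary fibrations of genus $g\geq 4$ we know of no improvement of \eqref{old}. Our first result gains a full power of $g$.

\begin{theorem}\label{thmA}
Let $f$ be a fibration of genus $g\geq2$ with $\delta(f)\neq0$, and let $s\geq1$ be the number of fibers whose stable reduction is singular. Then
\[
\lambda(f)\geq\frac{2s}{35(2g+1)},\qquad \kappa(f)>\frac{(g-1)s}{4g(2g+1)}.
\]
\end{theorem}

In every genus $g\geq3$ there are also non-isotrivial fibrations with $\delta(f)=0$, about which \eqref{old} says nothing. A lower bound depending on $g$ follows from work of Pereira and Svaldi \cite{PS}. The best one we know of is due to Guo, Hu and L\"u \cite[Proposition 6.3]{GHL}: the number $\lcm(1,\dots,4g+2)\,\kappa(f)$ is an integer, so that $\kappa(f)\geq e^{-4g+o(g)}$. Our second result is a polynomial bound with no hypothesis on $\delta(f)$.

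\begin{theorem}\label{thmB}
Every non-isotrivial fibration $f$ of genus $g\geq2$ satisfies
\[
\lambda(f)\geq\frac1{72(g^2+g+2)^2},\qquad \kappa(f)\geq\frac1{6(g^2+g+2)^2}.
\]
\end{theorem}

Liu and Tan asked whether $\lambda(f)$ has a positive lower bound independent of $g$ \cite[Question 1.8]{LT22}. We do not settle this question, and we do not claim that Theorems \ref{thmA} and \ref{thmB} are sharp.

\subsection{Fractional Dehn twist coefficients and reduction graphs}

The proof of \eqref{old} writes $\delta(f)$ as a sum of fractional Dehn twist coefficients \cite{Liu}, bounds them from below, and applies Moriwaki's inequality. This cannot give Theorem \ref{thmA}, because the coefficients of a fiber with no separating node can add up to $1/(g^2-1)$; see Theorem \ref{thmD}. However, such small coefficients occur only between components of large canonical degree, and this is detected by a finer invariant.

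For a fiber $F$, let $\Gamma_F$ be the dual graph of its stable reduction, with the absolute values of the fractional Dehn twist coefficients as edge lengths. Zhang \cite{Zh10} defined an invariant $\lambda(\Gamma_F)$, recalled in \S\ref{graphs}, such that $\lambda(f)\geq\sum_F\lambda(\Gamma_F)$.

\begin{theorem}\label{thmC}
Let $F$ be a fiber of genus $g\geq2$ with singular stable reduction $Y$.

{\upshape(1)} If $Y$ has a separating node, then $\lambda(\Gamma_F)\geq\dfrac2{35(2g+1)}$.

{\upshape(2)} If $Y$ has no separating node, then $\lambda(\Gamma_F)>\dfrac1{16(2g+1)}$.
\end{theorem}

Neither $\frac2{35}$ nor $\frac1{16}$ can be replaced by a larger absolute constant.

\begin{theorem}\label{thmD}
{\upshape(1)} There is a degeneration of genus $g=7$ over a disk with $\lambda(\Gamma_F)=\frac2{35(2g+1)}$.

{\upshape(2)} For each even $g\geq4$ there is a degeneration over a disk such that $\Gamma_F$ is a circle of length $\frac1{g^2-1}$ and
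\[
\lambda(\Gamma_F)=\frac{g(g+2)}{g^2-1}\cdot\frac1{16(2g+1)}.
\]
\end{theorem}

\subsection{Effective Bogomolov conjecture}

Let $D$ be a divisor of degree one on the geometric generic fiber of $f$. Put $a'(D)=\liminf_x\hat h([x]-D)$, where $x$ runs over the points of that curve and $\hat h$ is the N\'eron--Tate height over $\mC(C)$, normalized as in \cite{Ci11,LT22}. The uniform lower bound for $a'(D)$ in \cite{LT17} has order $g^{-3}$.

\begin{theorem}\label{thmE}
In the situation of Theorem \ref{thmA},
\[
\inf_D a'(D)\geq\frac{s}{140(2g+1)^2}.
\]
\end{theorem}

In \S\ref{prelim} we recall the results of Zhang and Cinkir that we need, and describe the cyclic action on a stable fiber. Theorem \ref{thmC} is proved in \S\ref{local}, by passing to the quotient of $\Gamma_F$ as an electrical network. Theorems \ref{thmA} and \ref{thmE} follow in \S\ref{singular}. In \S\ref{smooth} we prove Theorem \ref{thmB}. There we borrow the signature map and its degree estimate from L\"u and Zhang \cite[\S4]{LZ}, who apply Olver's construction \cite{Ol99} to the branch form of a hyperelliptic curve. The new points are a replacement for the Hessian of that form which exists on every curve, and a proof that the resulting map is dominant. The examples for Theorem \ref{thmD} are in \S\ref{examples}.

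\section{Preliminaries}\label{prelim}

\subsection{Stable models}\label{models}

Choose a Galois cover $\widetilde C\to C$, with group $G$ of order $d$, over which $f$ has a stable model $\pi:X\to\widetilde C$. By uniqueness of the stable model, $G$ acts on $X$. The divisor $K=K_{X/\widetilde C}$ is nef \cite{Ar71}, and
\[
\deg\pi_*\mathcal O(K)=d\,\lambda(f),\qquad K^2=d\,\kappa(f).
\]

Write $\e(\alpha)=\exp(2\pi i\alpha)$. Fix a fiber $F$ of $f$ and a fiber $Y$ of $\pi$ above it. The stabilizer of $Y$ is cyclic, say of order $N$. Choose a generator $\sigma$ and a local parameter $t$ on $\widetilde C$ with $\sigma^*t=\e(1/N)t$. At a node $e$ of $Y$, the surface $X$ has an equation $zz'=t^{k}$, and we put $c_e=k/N$. This is the absolute value of the fractional Dehn twist coefficient at $e$.

The graph $\Gamma_F$ is the dual graph of $Y$ with edge lengths $c_e$. It is independent of the cover, and is defined in the same way for a degeneration over a disk. For a vertex $v$, let $Y_v$ be the normalization of the corresponding component, $g_v$ its genus, and
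\[
K_v=2g_v-2+\val(v)>0.
\]
Then $\sum_vK_v=2g-2$. A \emph{branch} is a point of some $Y_v$ lying over a node.

\subsection{Invariants of reduction graphs}\label{graphs}

Let $\Gamma=\Gamma_F$. Denote its total length by $\ell=\ell(\Gamma)$, so that $\delta(f)=\sum_F\ell(\Gamma_F)$. Let $\ell_0$ be the total length of the nonseparating edges. For $1\leq i\leq g/2$, let $\ell_i$ be the total length of the edges separating $Y$ into parts of genera $i$ and $g-i$.

Regard each edge $e$ as a resistor of resistance $c_e$, and let $r$ be the effective resistance. Put
\[
\theta=\sum_{v,w}K_vK_w\,r(v,w),\qquad \tau=\frac14\int_\Gamma\Big(\frac{d}{dx}r(x,y)\Big)^2dx\geq0.
\]
The sum is over ordered pairs of vertices. The integral does not depend on $y$, and $\tau$ equals $\ell/4$ for a segment and $\ell/12$ for a circle. By Cinkir \cite[\S4]{Ci11}, Zhang's invariants $\lambda(\Gamma)$ and $\varphi(\Gamma)$ are given by
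\begin{align}
(16g+8)\,\lambda(\Gamma)&=12(g-1)\tau+\theta+(g+1)\ell,\label{lam}\\
4g\,\varphi(\Gamma)&=(20g-8)\tau+\theta-g\ell.\label{phi}
\end{align}

\begin{theorem}[Zhang {\cite{Zh93}, \cite[\S\S1.3--1.4]{Zh10}}]\label{zhang}
For a non-isotrivial fibration $f$,
\[
\lambda(f)\geq\sum_F\lambda(\Gamma_F),\qquad \inf_Da'(D)\geq\frac1{2(2g+1)}\sum_F\varphi(\Gamma_F).
\]
\end{theorem}

These inequalities are stated there for semistable fibrations. The general case follows on dividing by $d$, since above $F$ there are $d/N$ stable fibers, and the reduction graph of each is $\Gamma_F$ scaled by $N$.

\begin{theorem}[Cinkir {\cite[\S2]{Ci11}}]\label{cinkir}
We have $\varphi(\Gamma)\geq\frac3{88}\ell$, and
\begin{equation}\label{slope}
\lambda(\Gamma)\geq\frac g{8g+4}\,\ell_0+\sum_{i\geq1}\frac{i(g-i)}{2g+1}\,\ell_i.
\end{equation}
\end{theorem}

We also use two classical facts on electrical networks. By Rayleigh's principle, identifying vertices or adding edges does not increase effective resistances. By Foster's theorem \cite{Fo49}, in a connected network with $V$ vertices the sum over all edges of (conductance)$\times$(effective resistance between the endpoints) is $V-1$.

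\subsection{The periodic action on a stable fiber}

Assume that $Y$ is singular. The \emph{multiplier} of an automorphism of a smooth curve at a fixed point is its derivative there. Let $e$ be a node with branches $p,p'$. Let $m_e$ be the least positive integer such that $\sigma^{m_e}$ fixes $p$, and hence $p'$. Let $n_p$ be the order of the multiplier of $\sigma^{m_e}$ at $p$. The next lemma is an algebraic form of the screw number formulas in \cite[\S2.3]{LT22}.

\begin{lemma}\label{twist}
{\upshape(1)} If $\sigma^j$ fixes $p$ and $p'$, the product of its two multipliers is $\e(jc_e)$.

{\upshape(2)} The orbit of $e$ has total length at least $1/\lcm(n_p,n_{p'})$.
\end{lemma}

\begin{proof}
In the local model $zz'=t^k$, the divisors of $z$ and $z'$ are $k$ times the two branches of $Y$. In (1), $\sigma^j$ therefore sends $z,z'$ to $uz,u'z'$ for units $u,u'$, and $uu'=\e(jk/N)$.

If the orbit of $e$ has $m_e$ edges, then (2) follows from (1) with $j=m_e$. Otherwise it has $m_e/2$ edges, and $\sigma^{m_e/2}$ sends $z,z'$ to $uz',u'z$ with $uu'=\e(m_ec_e/2)$. The multiplier of $\sigma^{m_e}$ at $p$ is then $\e(m_ec_e/2)$, so $m_ec_e/2\geq1/n_p$.
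\end{proof}

For a vertex $v$, let $H_v\subset\mathrm{Aut}(Y_v)$ be the cyclic group induced by the stabilizer of $v$. Let $a_v$ be the least positive integer such that $\sigma^{a_v}$ is the identity on $Y_v$. It equals $|H_v|$ times the size of the orbit of $v$. An automorphism of $Y_v$ of finite order with multiplier one at a fixed point is trivial. So, for a branch $p\in Y_v$ of a node $e$, the stabilizer of $p$ in $H_v$ has order $n_p$, and
\begin{equation}\label{av}
a_v=m_en_p.
\end{equation}
Put $A_v=K_v/|H_v|>0$. Both $a_v$ and $A_v$ are constant on orbits, and
\begin{equation}\label{mass}
\sum_{w\in\langle\sigma\rangle v}K_w=a_vA_v.
\end{equation}
The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
A_v=2\bar g_v-2+k_v+\sum_j\Big(1-\frac1{b_j}\Big).
\end{equation}
Here $\bar g_v$ is the genus of $Y_v/H_v$, the number of $H_v$-orbits of branches on $Y_v$ is $k_v\geq1$, and the $b_j\geq2$ are the orders of the stabilizers of the remaining non-free orbits.

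We will use the following standard fact. For a cyclic cover of $\mP^1$, take over each branch value the generator of the stabilizer with multiplier $\e(1/b)$, where $b$ is the ramification index. These elements generate the group, and their product is $1$.

\begin{lemma}\label{area}
{\upshape(1)} We have $A_v\geq k_v-2$. If $k_v\geq2$, then $A_v\geq\frac12$.

{\upshape(2)} If $\val(v)\geq2$, then $A_v+\frac1{2n_p}\geq\frac12$ for every branch $p\in Y_v$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{RH} and $A_v>0$. For (2) we may assume $A_v<\frac12$. Then \eqref{RH} forces $\bar g_v=0$, $k_v=1$ and $A_v=1-\frac1{b_1}-\frac1{b_2}$, say with $b_1\leq b_2$. The quotient of $H_v$ by the stabilizer of $p$ has order $\val(v)$, and it is generated by either of the two other stabilizers. Hence $\val(v)$ divides $b_1$ and $b_2$. As $\val(v)\geq2$ and $A_v<\frac12$, either $b_1=2$ or $b_1=b_2=3$. In the first case $\val(v)=2$ and $b_2=|H_v|=2n_p$, so equality holds in (2). In the second case $\val(v)=|H_v|=3$, so $n_p=1$ and (2) is clear.
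\end{proof}

\section{Bounds for a single fiber}\label{local}

\subsection{Fibers with a separating node}

For an integer $n\geq1$, let $\beta(n)$ be the product of $1-1/l$ over the two smallest primes $l$ dividing $n$, or over all of them if there are fewer than two. The following is a variant of Wiman's bound.

\begin{lemma}\label{wiman}
Let $p$ be a branch of a separating node, lying on a side of genus $i$, and let $n=n_p$. Then $2i\geq n\beta(n)$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Let $p\in Y_v$, and let $Z\subset H_v$ be its stabilizer, of order $n$.

Suppose $g_v=0$. Then $Z$ has two fixed points and acts freely elsewhere. Since $\val(v)\geq3$, some branch has a free orbit. Thus $\val(v)\geq n+1$ and $2i-1\geq K_v\geq n-1$.

Suppose $g_v\geq1$. Let $h$ be the genus of $Y_v/Z$, and let $b_1,\dots,b_k$ be the ramification indices over the branch values other than the image of $p$. Then
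\[
\frac{2i}n\geq\frac{2g_v}n=2h-1+\frac1n+\sum_{j=1}^k\Big(1-\frac1{b_j}\Big).
\]
If $h\geq1$ we are done. If $h=0$, then $k\geq2$ and $\lcm(b_1,\dots,b_k)=n$. When $n$ is a power of a prime $l$, we may take $b_1=n$, and then $2i/n\geq1-1/b_2\geq1-1/l$. Otherwise let $l_1<l_2$ be the two smallest prime divisors of $n$. We may assume $l_2\mid b_2$, and in any case $b_1\geq l_1$. Now
\[
\frac1n+\sum_{j\geq3}\Big(1-\frac1{b_j}\Big)\geq\frac1{b_1b_2},
\]
because $n\leq b_1b_2$ when $k=2$. Hence $2i/n\geq(1-1/b_1)(1-1/b_2)\geq\beta(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}\,{\upshape(1)}]
Let $e$ separate $Y$ into parts of genera $i\leq g-i$, and let $n,n'$ be the orders at its branches. By Lemma \ref{wiman},
\[
4i(g-i)\geq\lcm(n,n')\cdot\gcd(n,n')\,\beta(n)\beta(n').
\]
A prime $l$ occurring in both $\beta(n)$ and $\beta(n')$ divides $\gcd(n,n')$, and $l(1-1/l)\geq1$. So $\gcd(n,n')\beta(n)\beta(n')$ is at least a product of factors $1-1/l$ over at most four distinct primes. It is therefore at least $\frac12\cdot\frac23\cdot\frac45\cdot\frac67=\frac8{35}$. Lemma \ref{twist}\,(2) gives
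\begin{equation}\label{bridge}
i(g-i)\,\ell_i\geq\frac2{35},
\end{equation}
and the result follows from \eqref{slope}.
\end{proof}

\subsection{Fibers with no separating node}

\begin{proof}[Proof of Theorem \ref{thmC}\,{\upshape(2)}]
Put $\Lambda=(16g+8)\lambda(\Gamma_F)$. We must show $\Lambda>\frac12$. Every vertex has valence at least two, so Lemma \ref{area}\,(2) applies to every branch.

Suppose first that some edge has both endpoints in one orbit of vertices; this includes loops. Its branches have the same order $n$ by \eqref{av}. For an endpoint $v$ we have $2g-2\geq K_v\geq nA_v\geq(n-1)/2$, so $n<4g$. By \eqref{slope} and Lemma \ref{twist}\,(2),
\[
\Lambda\geq2g\ell\geq2g/n>\tfrac12.
\]

From now on assume that there is no such edge. Identify the vertices in each orbit, keeping all edges. We get a connected network without loops, with $V\geq2$ vertices and effective resistance $\bar r$. The numbers $a_x$, $A_x$, $k_x$ are defined for each of its vertices $x$.

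Let $x,y$ be adjacent. Let $k_{xy}\leq\min(k_x,k_y)$ be the number of orbits of edges joining them, and let $\ell_{xy}$ be the total length of these edges. No power of $\sigma$ reverses an edge, so the orbit of such an edge $e$ consists of $m_e$ parallel edges. By Lemma \ref{twist}\,(2) and \eqref{av}, their total conductance is
\[
\frac{m_e}{c_e}\leq m_e^2\,n_pn_{p'}=a_xa_y.
\]
Thus the total conductance $C_{xy}$ of the edges joining $x$ and $y$ is at most $k_{xy}a_xa_y$. Put $P_{xy}=C_{xy}\,\bar r(x,y)$. By Rayleigh's principle and Foster's theorem,
\[
0<P_{xy}\leq1,\qquad\sum P_{xy}=V-1.
\]
Here and below, the sum is over unordered adjacent pairs. Rayleigh's principle and \eqref{mass} also give
\[
\theta\geq\sum2\,a_xA_x\,a_yA_y\,\bar r(x,y)\geq\sum\frac{2A_xA_y}{k_{xy}}P_{xy}.
\]
Dropping the term $12(g-1)\tau$ from \eqref{lam}, we obtain
\begin{equation}\label{network}
\Lambda\geq\sum P_{xy}\,w_{xy},\qquad\text{where}\quad w_{xy}=\frac{2A_xA_y}{k_{xy}}+(g+1)\ell_{xy}.
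\end{equation}
We now estimate $w_{xy}$ according to the value of $k=k_{xy}$. Note that, by \eqref{mass},
\begin{equation}\label{genus}
2(g+1)\geq a_xA_x+a_yA_y+4.
\end{equation}

\smallskip
\underline{Case $k\geq3$.} By Lemma \ref{area}\,(1), $w_{xy}\geq2(k-2)^2/k\geq\frac23$.

\smallskip
\underline{Case $k=1$.} If $A_x,A_y\geq\frac12$, then $w_{xy}>\frac12$. Otherwise, say $A_x<\frac12$. Then $k_x=1$, so all the branches on a component in the orbit $x$ are conjugate. There are at least two of them. Hence $m_e\geq2$ for an edge $e$ joining $x$ and $y$. Let $n,n'$ be the orders of its branches at $x,y$. Then $a_x\geq2n$, $a_y\geq2n'$ and $\ell_{xy}\geq1/(nn')$. By \eqref{genus} and Lemma \ref{area}\,(2),
\[
w_{xy}\geq2A_xA_y+\frac{A_x}{n'}+\frac{A_y}n+\frac2{nn'}>2\Big(A_x+\frac1{2n}\Big)\Big(A_y+\frac1{2n'}\Big)\geq\frac12.
\]

\smallskip
\underline{Case $k=2$.} Here $A_x,A_y\geq\frac12$, so $w_{xy}>\frac14$. If $A_x\geq1$ or $A_y\geq1$, then $w_{xy}>\frac12$.

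\smallskip
In all cases $w_{xy}>\frac14$, so \eqref{network} proves the theorem when $V\geq3$. For $V=2$ it gives $\Lambda\geq w_{xy}$, and the only case left is
\[
V=2,\qquad k_{xy}=2,\qquad A_x,A_y<1.
\]
Then \eqref{RH} shows that, for $v$ in the orbit $x$, we have $Y_v/H_v\cong\mP^1$ and $A_x=1-1/b$, with a single further ramification index $b$. The same description holds for $y$.

\smallskip
\emph{Claim: $a_y\ell\geq1-A_x$ and $a_x\ell\geq1-A_y$.}

\smallskip
By symmetry it is enough to prove the first inequality. Choose branches $p_1,p_2\in Y_v$, one in each orbit. Let $n_1,n_2$ be their orders and $c_1,c_2$ the lengths of their edges. Let $h_i\in H_v$ be the element fixing $p_i$ with multiplier $\e(1/n_i)$. Then $h_1h_2$ has order $b$, so $h_1^b=h_2^{-b}$.

The element $\psi=\sigma^{a_y}$ is the identity on every component in the orbit $y$. It therefore fixes $p_1$ and $p_2$. By Lemma \ref{twist}\,(1), its multiplier at $p_i$ is $\e(a_yc_i)$. Hence $j_i=n_ia_yc_i$ is a positive integer, and
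\[
\psi|_{Y_v}=h_1^{j_1}=h_2^{j_2}.
\]
Taking $b$-th powers gives $h_1^{b(j_1+j_2)}=h_2^{b(j_1+j_2)}=1$. Consequently
\[
\max(n_1,n_2)\leq b(j_1+j_2)\leq b\,a_y(c_1+c_2)\max(n_1,n_2).
\]
So $a_y\ell\geq1/b=1-A_x$, which proves the claim.

\smallskip
By \eqref{genus} and the claim,
\[
\Lambda\geq w_{xy}>A_xA_y+\frac{A_x(1-A_y)+A_y(1-A_x)}2=\frac{A_x+A_y}2\geq\frac12.\qedhere
\]
\end{proof}

\section{Lower bounds of modular invariants for $\delta(f)\neq0$}\label{singular}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\frac1{16}>\frac2{35}$, the bound for $\lambda(f)$ follows from Theorems \ref{zhang} and \ref{thmC}.

Put $\kappa(\Gamma)=12\lambda(\Gamma)-\ell(\Gamma)$. Theorem \ref{zhang} gives $\kappa(f)\geq\sum_F\kappa(\Gamma_F)$, and fibers with smooth reduction contribute zero. Let $\Gamma$ be the graph of one of the other $s$ fibers. If it has no separating edge, then $\ell\leq\frac{8g+4}g\lambda(\Gamma)$ by \eqref{slope}. Theorem \ref{thmC}\,(2) then gives
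\[
\kappa(\Gamma)\geq\frac{4g-4}g\,\lambda(\Gamma)>\frac{g-1}{4g(2g+1)}.
\]
In general, \eqref{slope} says that
\[
(2g+1)\kappa(\Gamma)\geq(g-1)\ell_0+\sum_{i\geq1}\big(12i(g-i)-(2g+1)\big)\ell_i,
\]
and $2g+1\leq5(g-1)\leq5i(g-i)$. If $\Gamma$ has a separating edge, \eqref{bridge} therefore gives $(2g+1)\kappa(\Gamma)\geq7\cdot\frac2{35}>\frac{g-1}{4g}$. Summing over the $s$ fibers completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Comparing \eqref{lam} with \eqref{phi} and using Theorem \ref{cinkir}, we get
\[
8(2g+1)\lambda(\Gamma)\leq4g\,\varphi(\Gamma)+(2g+1)\ell\leq(2g+1)\Big(2+\frac{88}3\Big)\varphi(\Gamma).
\]
Hence $\varphi(\Gamma)\geq\lambda(\Gamma)/4$. By Theorem \ref{thmC}, each of the $s$ fibers has $\varphi(\Gamma_F)\geq\frac1{70(2g+1)}$. Now apply Theorem \ref{zhang}.
\end{proof}

\section{Lower bounds of modular invariants for $\delta(f)=0$}\label{smooth}

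In this section $f$ is non-isotrivial and $\delta(f)=0$. The stable model $\pi:X\to\widetilde C$ of \S\ref{models} is then a smooth family. Put $\mu=g(g+1)/2$.

\subsection{Gap sequences}

Let $p$ be a point on a smooth curve of genus $g$, with Weierstrass gaps $1=\nu_1<\dots<\nu_g$. Its weight is $\mathrm{wt}(p)=\sum(\nu_j-j)$. Define
\[
\rho(p)=\frac{\nu_1+\dots+\nu_g}\mu=1+\frac{\mathrm{wt}(p)}\mu.
\]
The classical bound $\mathrm{wt}(p)\leq g(g-1)/2$ shows that
\begin{equation}\label{rho}
1\leq\rho(p)<2.
\end{equation}

\begin{lemma}\label{gaps}
If $p$ is a Weierstrass point, then $\sum_{j=1}^g\nu_j^2>\rho(p)^2\sum_{j=1}^gj^2$.
\end{lemma}

\begin{proof}
Let $s_1<\dots<s_k$ be the non-gaps in $[1,a]$, put $s_0=0$, and let $t_1<\dots<t_l$ be the non-gaps in $[1,b]$. Then $s_1,\dots,s_k,s_k+t_1,\dots,s_k+t_l$ are distinct non-gaps in $[1,a+b]$. So the number of gaps in $[1,a]$ is a subadditive function of the integer $a\geq0$. In particular, there are at most $i+j-2$ gaps in $[1,\nu_i+\nu_j-2]$. This means that $\nu_{i+j-1}\geq\nu_i+\nu_j-1$ whenever $i+j-1\leq g$.

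In terms of $\alpha_j=\nu_j-j$, we have $\alpha_k\geq\alpha_i+\alpha_{k+1-i}$ for $1\leq i\leq k\leq g$. Summing over all such pairs $(i,k)$ gives $\sum k\alpha_k\geq2\sum(g+1-k)\alpha_k$, that is,
\[
\sum k\alpha_k\geq\frac{2g+2}3\,\mathrm{wt}(p).
\]
Since $\sum j^2=\frac{2g+1}3\mu$ and $\mathrm{wt}(p)>0$, it follows that $\sum j\nu_j>\rho(p)\sum j^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A canonical quadratic differential}

All differentials and derivatives in this subsection are taken along the fibers of $\pi$. Let $E=\pi_*\mathcal O(K)$. Take a local frame $\omega_i=f_i\,dx$ $(1\leq i\leq g)$ of $E$, written in a fiber coordinate $x$, and let $w$ be the Wronskian of $f_1,\dots,f_g$. The tensor $w\,dx^\mu$ is independent of $x$, and a change of frame multiplies it by a unit on the base. Its zero divisor $W$ cuts out the Weierstrass points, with their weights, on every fiber, and
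\begin{equation}\label{W}
W\sim\mu K-\pi^*\det E.
\end{equation}
Put $R=W_{\mathrm{red}}$ and $L=K+R$.

Away from $R$, the equation $dz=w^{1/\mu}dx$ defines a local fiber coordinate $z$. On each fiber it is unique up to affine transformations. So there is a well-defined operator
\[
\nabla(h\,dz^k)=\frac{\partial h}{\partial z}\,dz^{k+1}.
\]
In the coordinate $x$ it reads
\[
\nabla(h\,dx^k)=\Big(\partial_xh-\frac k\mu\,\frac{\partial_xw}w\,h\Big)dx^{k+1}.
\]
This raises the order of a pole along $R$ by at most one. Thus $\nabla$ maps $H^0(X,kL)$ to $H^0(X,(k+1)L)$.

Write $\omega_i=\phi_i\,dz$. The Wronskian of the $\phi_i$ with respect to $z$ is $1$. They are therefore annihilated by a unique operator of the form
\begin{equation}\label{ode}
\partial_z^g+a_2\,\partial_z^{g-2}+\dots+a_g.
\end{equation}
The tensor $q=a_2\,dz^2$ does not depend on the choices made, and is holomorphic on $X\setminus R$. By Cramer's rule it is, up to sign, a quotient of two determinants formed from the $\nabla^j\omega_i$. Hence it is meromorphic on $X$. The restrictions of $q$ and $\nabla$ to a fiber depend only on that curve, so both are $G$-invariant.

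\begin{lemma}\label{pole}
On each fiber, $q$ has a pole of order exactly two at every Weierstrass point. In particular $q\in H^0(X,2L)$.
\end{lemma}

\begin{proof}
Let $p$ be a Weierstrass point of a fiber, and put $\rho=\rho(p)$. Since $w$ vanishes to order $\mu(\rho-1)$ at $p$, we can choose $z$ and a coordinate $x$ centered at $p$ with $z=x^\rho$. For a suitable basis of differentials,
\[
\phi_j=z^{e_j}u_j(x),\qquad e_j=\nu_j/\rho-1,
\]
where $u_j$ is holomorphic and $u_j(0)=1$. Let $\vartheta=z\partial_z=\rho^{-1}x\partial_x$. Then $z^{-e_j}\vartheta^k\phi_j$ is holomorphic in $x$, with value $e_j^k$ at $x=0$. The $e_j$ are distinct. By Cramer's rule, the monic operator of order $g$ in $\vartheta$ annihilating the $\phi_j$ has coefficients holomorphic in $x$, and at $x=0$ it reduces to $\prod_j(\vartheta-e_j)$.

This operator is $z^g$ times \eqref{ode}, namely
\[
\vartheta(\vartheta-1)\cdots(\vartheta-g+1)+z^2a_2\,\vartheta^{g-2}+(\text{terms of order}<g-2).
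\]
Compare the coefficients of $\vartheta^{g-2}$, using $\sum e_j=\sum(j-1)$. We find that $z^2a_2$ is holomorphic in $x$, with value at $x=0$ equal to
\[
\frac12\Big(\sum(j-1)^2-\sum e_j^2\Big)=\frac12\Big(\sum j^2-\rho^{-2}\sum\nu_j^2\Big).
\]
This is nonzero by Lemma \ref{gaps}. As $q=\rho^2z^2a_2\,(dx/x)^2$, the first assertion follows. The second holds because the order of $q$ along a component of $R$ can be read on a general fiber.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Consider the $G$-invariant rational functions on $X$
\[
I=\frac{(\nabla q)^2}{q^3},\qquad J=\frac{\nabla^2q}{q^2}.
\]
By Lemma \ref{pole}, $I$ is a quotient of two sections of $6L$, and $J$ is a quotient of two sections of $4L$.

\begin{proposition}\label{indep}
The functions $I$ and $J$ are algebraically independent over $\mC$.
\end{proposition}

\begin{proof}
Let $Y$ be a general fiber. The nonzero quadratic differential $q|_Y$ has degree $4g-4>0$, so it has a zero, say of order $k$. By Lemma \ref{pole} this zero is not a Weierstrass point. Hence $\nabla q$ has order $k-1$ there, and $I$ has a pole of order $k+2$. So $I|_Y$ is nonconstant.

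Put $\eta=\nabla q/q$, a meromorphic one-form on $Y$. With primes denoting $\partial_z$, we have $\eta=da_2/a_2$, $I=(a_2')^2/a_2^3$ and $J=a_2''/a_2^2$. Therefore, on $Y$,
\begin{equation}\label{relations}
dI=(2J-3I)\,\eta,\qquad q=\eta^2/I.
\end{equation}
In particular $2J-3I\neq0$. Near any point $p\in Y$, with coordinate $x$ centered at $p$, the form $dz$ is a unit times $x^{\rho(p)-1}dx$. Taking the logarithmic derivative of $a_2=q/dz^2$ gives
\begin{equation}\label{residue}
2\rho(p)=\ord_pq+2-\res_p\eta.
\end{equation}

Suppose that $I$ and $J$ are dependent. Then $\mC(I,J)$ is the function field of a smooth projective curve $Z$, and the rational map $X\dashrightarrow Z$ restricts to a finite morphism $h:Y\to Z$. Its degree is the same for all general fibers. By \eqref{relations}, $\eta$ and $q|_Y$ are the pullbacks of the differentials
\[
\eta_0=\frac{dI}{2J-3I},\qquad q_0=\frac{\eta_0^2}I
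\]
on $Z$, which do not depend on $Y$. Let $\Sigma\subset Z$ be the finite set of their zeros and poles.

Let $p\in Y$ be a point with $h(p)\notin\Sigma$, and let $e$ be the ramification index at $p$. Then $\ord_pq=2e-2$ and $\res_p\eta=0$. So \eqref{residue} gives $\rho(p)=e$, and \eqref{rho} forces $e=1$. Thus every general fiber is a cover of $Z$ of fixed degree, unramified outside the fixed set $\Sigma$. There are only finitely many such covers. This contradicts the non-isotriviality of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\delta(f)\neq0$, Theorem \ref{thmA} gives stronger bounds. Assume $\delta(f)=0$. By Proposition \ref{indep}, the map $(I,J):X\dashrightarrow\mP^1\times\mP^1$ is dominant. It factors through $X/G$, so its degree is at least $d$.

Resolve its indeterminacy, and keep the notation $K,L$ for the pullbacks of these divisors. Let $B_1,B_2$ be the classes of the fibers of $I,J$. They are nef, the degree of the map is $B_1B_2$, and $6L-B_1$ and $4L-B_2$ are effective. By \eqref{W},
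\[
(\mu+1)K-L\sim(W-R)+\pi^*\det E,
\]
which is pseudo-effective because $\deg E\geq0$. Since $K$ is nef,
\[
d\leq B_1B_2\leq6(\mu+1)\,KB_2\leq24(\mu+1)^2K^2=6(g^2+g+2)^2\,d\,\kappa(f).
\]
This is the bound for $\kappa(f)$. Finally, $\lambda(f)=\kappa(f)/12$.
\end{proof}

\section{Proof of optimum, Theorem \ref{thmD}}\label{examples}

Let $Y$ be a stable curve with an automorphism $\sigma$ of order $N$. The tangent space to its universal deformation maps equivariantly onto
\[
T=\bigoplus_eT_p\otimes T_{p'},
\]
where $p,p'$ are the branches of the node $e$. Suppose that $T$ contains an eigenvector of $\sigma$ with all components nonzero, whose eigenvalue has order $N$. Lift it to an eigenvector of the tangent space, and linearize the action on the deformation space. We obtain an invariant disk on which $\sigma$ acts faithfully, and over which every node is smoothed as $zz'=t$. The quotient of this family by $\langle\sigma\rangle$ gives a degeneration with stable reduction $Y$ and $c_e=1/N$ for all $e$.

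\begin{proof}[Proof of Theorem \ref{thmD}]
(1) The curves $y^2=x^7+1$ and $y^3=x^5+1$ have genera $3$ and $4$. They have automorphisms of orders $14$ and $15$ fixing their unique points at infinity. Glue these two points. The resulting automorphism has order $210$, and acts on the line $T$ with order $210$. So $\Gamma_F$ is a segment of length $\frac1{210}$, and \eqref{lam} gives
\[
\lambda(\Gamma_F)=\frac{3\cdot4}{15}\cdot\frac1{210}=\frac2{35\cdot15}.
\]

(2) For odd $n\geq3$, the curve $y^2=x(x^n+1)$ has genus $(n-1)/2$. With $\epsilon=\e(1/(2n))$, the automorphism $(x,y)\mapsto(\epsilon^2x,\epsilon y)$ has order $2n$ and exchanges the two points at infinity. Its square has a multiplier of order $n$ at each of them.

Take the curves with $n=g+1$ and $n=g-1$, and glue the points at infinity of the first to those of the second. This gives a stable curve of genus $g$ with an automorphism $\sigma$ of order $N=2(g^2-1)$. It exchanges the two summands of $T$, and $\sigma^2$ acts on $T$ by a root of unity $\xi$ of odd order $g^2-1$. One of the eigenvalues $\pm\sqrt\xi$ of $\sigma$ has order $N$, and its eigenvector has both components nonzero.

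Hence $\Gamma_F$ is a circle of length $\ell=2/N=1/(g^2-1)$, with two opposite vertices of canonical degrees $g$ and $g-2$. Here $\tau=\ell/12$ and $\theta=g(g-2)\ell/2$. By \eqref{lam}, $(16g+8)\lambda(\Gamma_F)=g(g+2)\ell/2$, as required.
\end{proof}

\end{document}
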